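\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{hyp}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\cp}{\mathcal P}
\newcommand{\ce}{\mathcal E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Kol}{\operatorname{Kol}}
\newcommand{\sd}{\sum_{u\in D(v)}}

\begin{document}

\title[CLT on trees under almost every tilt]{Central limit theorem for tree-indexed Markov chains under almost every exponential tilt}
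\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Additive functionals of a bifurcating Markov chain (BMC) with ergodic rate $\alpha$ have, in general, non-Gaussian fluctuations when $2\alpha^2>1$. We show that this behaviour is exceptional within the exponential family generated by the functional. We consider uniformly elliptic, non-homogeneous Markov chains on arbitrary finite trees and prove a Berry--Esseen inequality, integrated over the tilt, with no restriction on the contraction rate $\alpha<1$. On the binary tree with $2\alpha^2\geq 1$, the tilts at which the central limit theorem fails form a set of Hausdorff dimension at most $\log(2\alpha^2)/\log(2\alpha)$. We deduce sharp large deviation asymptotics at almost every level, in all three regimes. As an application we study the Ising model, for which the bound on the dimension is attained.
\end{abstract}

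\maketitle

\section{Introduction}

A bifurcating Markov chain (BMC) describes a trait passed from each individual to her two daughters. The autoregressive case goes back to Cowan and Staudte \cite{CS}, and the general theory to the work of Guyon \cite{Guyon} on cellular aging. Bitseki Penda and Delmas \cite{BD1,BD2} showed that the fluctuations of additive functionals depend on the ergodic rate $\alpha$ of a typical lineage. They are Gaussian in the sub-critical regime $2\alpha^2<1$ and in the critical regime $2\alpha^2=1$. In the super-critical regime $2\alpha^2>1$ they are driven by the first generations, and are in general not Gaussian. For finitely many types this transition is due to Kesten and Stigum \cite{KS}.

These results rest on the spectrum of a single kernel, and leave two questions open. What happens for a non-homogeneous chain on a general tree, where there is no eigenvalue to consult? And what is the distribution of an additive functional away from its mean? The second question leads to the first, since sharp large deviations require a central limit theorem (CLT) under exponentially tilted laws, and a tilted BMC is not homogeneous.

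When the tree is a path, both questions are well understood under uniform ellipticity: see Dobrushin \cite{Dob}, Dolgopyat and Hafouta \cite{DH}, and Dolgopyat and Sarig \cite{DS}. On trees, Weibel \cite{Wei} proved a law of large numbers for arbitrary shapes. Deviation inequalities for BMC are given in \cite{BDG}, and Ban, Lai and Wu \cite{BLW} obtained large deviations on the logarithmic scale for finitely many states. Closest to our setting, Fang, Lu, Nevo, Yao and Zheng \cite{FLNYZ} proved a CLT for the hard-core model, uniformly over all forests, for activities in an explicit compact interval. Because of the super-critical regime, a CLT on trees which holds for every value of the parameters has to limit the strength of the dependence.
\medskip

The purpose of this paper is to show that no such limit is needed once a negligible set of tilts is discarded. Let $M=\sum_v f_v(X_v)$, where $X$ is a uniformly elliptic Markov chain on a tree with $N$ vertices and degrees at most $\Delta$, and the $f_v$ are bounded and non-degenerate. Let $\Kol(h)$ be the Kolmogorov distance between the standardized law of $M$ under $\P_h\propto e^{hM}\,\P$ and the Gaussian law. We prove that
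\[
\int_{-R}^R \Kol(h)\,dh\leq C\,N^{-c/\log\Delta}.
\]
The tree, the kernels and the state space are otherwise arbitrary, and $\alpha$, which here is a one-step contraction rate, may be as close to $1$ as one wishes. In the language of statistical mechanics, the magnetization on a large tree of bounded degree is nearly Gaussian for most external fields, at any positive temperature.

On the binary tree, the three regimes survive as three speeds of convergence. The tilts at which the CLT fails form an empty set if $2\alpha^2<1$, and otherwise a set of Hausdorff dimension at most
\[
\frac{\log(2\alpha^2)}{\log(2\alpha)}<1.
\]
This value is attained. Returning to the original law $\P$, we obtain the saddle point approximation of $\P(M=k)$ for all but $O(N^{1-c})$ levels $k$ in the bulk of the range. For a BMC we obtain the asymptotics of Bahadur and Ranga Rao \cite{BR} at almost every level.
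\medskip

Averaging over a field is a classical device, used for instance in the theory of spin glasses \cite{GG}: by convexity, $\int\Var_h(M)\,dh\leq N$ on any graph. This does not give a CLT, and indeed our result is false on planar graphs. The new ingredient is Lemma~\ref{lem:key}. Let $b_v$ be the number of descendants of $v$, discounted by $\alpha$ at each generation. For a given $h$, the vertex $v$ may contribute as much as $b_v^2$ to the variance. We show that its contribution, integrated over all $h\in\R$, is at most $b_v$. The reason is that the conditional variances of a subtree, given the possible states of its mother, are comparable for each $h$ and all have the same integral in $h$. Doeblin's contraction argument can therefore be applied to them, as if they were densities in the variable $h$.

Uniform ellipticity and boundedness are stronger than the $L^2$ conditions of \cite{BD2}, so our results do not contain theirs. Some strengthening is unavoidable, since the conclusion fails under Doeblin's one-sided condition, however small the rate. It also fails if the degrees grow like a power of $N$.
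\medskip

Section~\ref{sec:model} contains the model and the assumptions, and Section~\ref{sec:results} the main results. In Section~\ref{sec:ising} we use the Ising model to discuss their optimality, and determine the minor-closed classes of graphs to which they extend. The main inequality is proved in Section~\ref{sec:proof} and its consequences in Section~\ref{sec:conseq}. The statements of Section~\ref{sec:ising} are proved in Section~\ref{sec:lower}.

\section{Models and assumptions}\label{sec:model}

\subsection{Tree-indexed Markov chain: the model}
Let $S$ be a measurable space. We write $\langle\lambda,g\rangle=\int g\,d\lambda$. For $g$ real or complex valued, we set $\osc g=\sup_{x,x'}|g(x)-g(x')|$.

Let $T$ be a tree with $N$ vertices and root $\emptyset$. For $v\in T$, we denote by $v^-$ its mother, by $D(v)$ the set of its daughters, and by $T_v$ the set formed by $v$ and its descendants. The height of $v$ is the largest distance from $v$ to a vertex of $T_v$. We write $\G_n=\{0,1\}^n$ and $\T_n=\bigcup_{k\leq n}\G_k$ for the generations of the binary tree and their union.

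\begin{defi}
Let $(Q_v,v\in T)$ be probability kernels on $S$, where $Q_\emptyset(x,\cdot)$ does not depend on $x$. The Markov chain $X=(X_v,v\in T)$ with these kernels has law $\prod_{v\in T}Q_v(x_{v^-},dx_v)$.
\end{defi}

Independent chains on several trees can be regarded as one chain: join the roots along a path, and let their kernels ignore the mother. This adds at most one daughter to each root.

\subsection{Assumptions}

\begin{hyp}[Uniform ellipticity]\label{hyp:ell}
There are $K>1$ and probability measures $\lambda_v$ such that $Q_v(x,dy)=q_v(x,y)\lambda_v(dy)$, with $q_v$ measurable, $q_\emptyset=1$, and
\[
q_v(x,y)\leq K\,q_v(x,y')\quad\text{for all } v\in T \text{ and } x,y,y'\in S.
\]
\end{hyp}

In particular $K^{-1}\leq q_v\leq K$, and the initial law $\lambda_\emptyset$ is arbitrary. We define the contraction rate by:
\begin{equation}\label{eq:alpha}
\boxed{\alpha=\frac{K-1}{K+1}\ \text{ if $S$ has two points},\qquad \alpha=1-\frac1K\ \text{ otherwise.}}
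\end{equation}
We study $M=\sum_{v\in T}f_v(X_v)$ under the following condition.

\begin{hyp}[Non-degeneracy]\label{hyp:nd}
The functions $f_v:S\to[0,1]$ are measurable and, for some $\kappa>0$,
\[
\sum_{v:\,|D(v)|\leq 2}\Var_{\lambda_v}(f_v)\geq\kappa N.
\]
\end{hyp}

Fewer than $N/3$ vertices have three or more daughters. So this holds on any tree if $\Var_{\lambda_v}(f_v)\geq 2\kappa$ for all $v$. It also allows sums over the last generation of $\T_n$.

\begin{ex}[Symmetric chain]\label{ex:ising}
Let $S=\{-1,1\}$ and $\alpha\in(0,1)$. Take $\lambda_v$ uniform and $q_v(x,y)=1+\alpha xy$ for $v\neq\emptyset$. This is the Ising model on $T$ with free boundary condition and no field. Here $K=(1+\alpha)/(1-\alpha)$, so the rate \eqref{eq:alpha} is the second eigenvalue of the kernel.
\end{ex}

\begin{ex}[BMC]\label{ex:bmc}
In a BMC with kernel $\cp$, the pairs $(X_{v0},X_{v1})$, $v\in\G_n$, are independent given $(X_u,u\in\T_n)$, with laws $\cp(X_v,\cdot)$. Sisters need not be conditionally independent. Suppose that, for a probability measure $\lambda$ on $S^2$,
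\begin{equation}\label{eq:ell-bmc}
\cp(x,dy,dz)=p(x,y,z)\lambda(dy,dz),\qquad p(x,y,z)\leq K\,p(x,y',z').
\end{equation}
Attach the pair $(X_{v0},X_{v1})$ to $v\in\T_{n-1}$, and add above $\emptyset$ a new root $o$ carrying $(X_\emptyset,X_\emptyset)$. This gives an $S^2$-valued chain on a tree with $N=2^n$ vertices. It satisfies Assumption~\ref{hyp:ell}, with $\lambda_v=\lambda$ for $v\neq o$.
\end{ex}

\subsection{Notations for the tilted laws and the weights}
For $h\in\R$, we set
\[
\Lambda(h)=\log\E[e^{hM}],\qquad d\P_h=e^{hM-\Lambda(h)}\,d\P .
\]
Under $\P_h$, the variable $M$ has mean $\Lambda'(h)$ and variance $\sigma^2(h)=\Lambda''(h)$. With $\Phi$ the standard Gaussian distribution function, we set:
\[
\boxed{\Kol(h)=\sup_{z\in\R}\big|\P_h\big(M\leq\Lambda'(h)+z\sigma(h)\big)-\Phi(z)\big|.}
\]
The shape of the tree enters through weights $a_v\geq b_v\geq1$, defined from the leaves to the root by:
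\begin{equation}\label{eq:ab}
\boxed{b_v=1+\alpha\sd b_u,\qquad a_v^2=b_v^2+\alpha\sd a_u^2.}
\end{equation}
We fix $R>0$. For $s\in[0,1]$, an \emph{$s$-measure} is a Borel measure $\varrho$ on $[-R,R]$ such that $\varrho(J)\leq|J|^s$ for every interval $J$ of length $|J|>0$. Lebesgue measure is a $1$-measure and a Dirac mass is a $0$-measure.

Unless otherwise stated, $C$ and $c$ are positive constants which depend only on $K$, $\kappa$ and $R$. Their values may change from one occurrence to the next.

\section{Main results}\label{sec:results}

\subsection{The case of an arbitrary tree}
The following inequality is proved in Section~\ref{sec:proof}.

\begin{theo}\label{theo:main}
Suppose that Assumptions~\ref{hyp:ell} and~\ref{hyp:nd} hold. For every $s\in[0,1]$ and every $s$-measure $\varrho$, we have:
\[
\int\Kol(h)\,\varrho(dh)\leq\frac CN\sum_{v\in T}a_v^{2-s}\Big(1\wedge\frac{a_v}{\sqrt N}\Big).
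\]
\end{theo}

For $s=0$ this is a bound at a fixed $h$, which is useful only under a condition of Kesten--Stigum type. For $s=1$ no such condition is needed.

\begin{cor}\label{cor:all}
Suppose moreover that each vertex has at most $\Delta\geq2$ daughters. Then:
\begin{equation}\label{eq:eps}
\int_{-R}^R\Kol(h)\,dh\leq C\,N^{-\ep/2},\qquad\text{with}\quad \ep=1\wedge\frac{\log(1/\alpha)}{2\log\Delta}.
\end{equation}
\end{cor}

Consider any sequence of chains with $K$ and $\kappa$ fixed, $N\to\infty$ and $\Delta=N^{o(1)}$. Then $\Kol$ tends to $0$ in Lebesgue measure on compact sets. If $\Delta$ is bounded and $N$ grows geometrically, the CLT holds for almost every $h$.

\subsection{The case of the binary tree: three regimes}
We set:
\[
\boxed{s_*=0\ \text{ if } 2\alpha^2\leq1,\qquad s_*=\frac{\log(2\alpha^2)}{\log(2\alpha)}\in(0,1)\ \text{ if } 2\alpha^2>1.}
\]

\begin{cor}\label{cor:binary}
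For each $n\geq 1$, consider a chain and a functional on $\T_n$ satisfying Assumptions~\ref{hyp:ell} and~\ref{hyp:nd}, with $K$ and $\kappa$ independent of $n$. Then:
\[
\int_{-R}^R\Kol_n(h)\,dh\leq C
\begin{cases}
2^{-n/2}&\text{if }2\alpha^2<1,\\
n\,2^{-n/2}&\text{if }2\alpha^2=1,\\
2^{-(1-s_*)n/2}&\text{if }2\alpha^2>1.
\end{cases}
\]
The set $\ce=\{h\in\R:\Kol_n(h)\not\to0\}$ has Hausdorff dimension at most $s_*$, and it is empty if $2\alpha^2<1$.
\end{cor}

No consistency between different values of $n$ is required. The proof applies equally to the trees of Example~\ref{ex:bmc}. The first and third rates are optimal, see Section~\ref{sec:opt}. We do not know whether the factor $n$ is needed in the critical case.

\subsection{Sharp large deviations}
The next two results concern the original law $\P$. The first deals with counting functionals on any tree of bounded degree.

\begin{theo}\label{theo:saddle}
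In the setting of Corollary~\ref{cor:all}, suppose that the $f_v$ take values in $\{0,1\}$. For an integer $k\in\Lambda'([-R,R])$, define $h_k$ by $\Lambda'(h_k)=k$. For all but at most $CN^{1-\ep^2/8}$ of these integers, we have:
\[
\P(M=k)=\frac{e^{\Lambda(h_k)-kh_k}}{\sqrt{2\pi\Lambda''(h_k)}}\,(1+\theta_k),\qquad|\theta_k|\leq CN^{-\ep^2/8}.
\]
\end{theo}

The interval $\Lambda'([-R,R])$ has length at least $cN$, by Lemma~\ref{lem:decay}.
\medskip

Now let $X$ be a BMC satisfying \eqref{eq:ell-bmc}, with any initial law, and let $\alpha=1-1/K$. Let $f$ be a bounded measurable function, normalized to take values in $[0,1/2]$. Suppose that $F(y,z)=f(y)+f(z)$ is not $\lambda$-a.s.\ constant. We set $M_n=\sum_{v\in\G_n}f(X_v)$ and $\Lambda_n(h)=\log\E[e^{hM_n}]$.

\begin{theo}\label{theo:bmc}
For every $h\in\R$, the limits
\[
\Lambda_\infty(h)=\lim_{n\to\infty}2^{-n}\Lambda_n(h)\in\R,\qquad
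\Sigma(h)=\lim_{n\to\infty}2^{-n}\Lambda_n''(h)\in(0,\infty]
\]
exist, and the following holds.
\begin{itemize}
\item[(i)] $\Lambda_\infty$ is of class $C^1$, and $\Lambda_\infty'$ is absolutely continuous with density $\Sigma$. The set $\{\Sigma=\infty\}$ has Hausdorff dimension at most $s_*$, and is empty if $2\alpha^2<1$.
\item[(ii)] If $\Sigma(h)<\infty$ then, under the law tilted by $e^{hM_n}$, the variable $2^{-n/2}(M_n-2^n\Lambda_\infty'(h))$ converges in distribution to a centered Gaussian variable with variance $\Sigma(h)$.
\item[(iii)] Let $h>0$ with $\Sigma(h)<\infty$. Set $x=\Lambda_\infty'(h)$ and $I(x)=hx-\Lambda_\infty(h)$. Then, as $n\to\infty$,
\begin{equation}\label{eq:order}
\P(M_n\geq2^nx)\asymp2^{-n/2}\,e^{-2^nI(x)},
\end{equation}
where $\asymp$ means that the ratio stays between two positive constants. If the law of $F$ under $\lambda$ is non-lattice, then
\[
\P(M_n\geq2^nx)\sim\frac{e^{\Lambda_n(h)-2^nhx}}{h\sqrt{2\pi\,2^n\,\Sigma(h)}}.
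\]
\end{itemize}
The levels $x$ covered by {\rm(iii)} have full Lebesgue measure in the interval between the limiting mean $\Lambda'_\infty(0)$ and $\frac12\operatorname{ess\,sup}_\lambda F$.
\end{theo}

\section{Application to the study of the Ising model}\label{sec:ising}

\subsection{Optimality of the exponents}\label{sec:opt}
If $M$ is integer valued, then $\Kol(h)\geq c\,(1\wedge\sigma(h)^{-1})$. Since $\int\sigma^2\leq N$, the rate $2^{-n/2}$ in Corollary~\ref{cor:binary} cannot be improved. In the super-critical regime, both conclusions of that corollary are attained by Ising models with a non-homogeneous field on the leaves.

\begin{theo}\label{theo:sharp}
For every $\alpha\in(1/\sqrt2,1)$, there are two-state chains on $\T_n$, $n\geq1$, as in Corollary~\ref{cor:binary} and with rate $\alpha$, such that
\[
\dim_H\ce=s_*\qquad\text{and}\qquad\liminf_{n\to\infty}\,2^{(1-s_*)n/2}\int_0^1\Kol_n(h)\,dh>0.
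\]
\end{theo}

Exceptional levels also occur in Theorem~\ref{theo:bmc}, even when the BMC itself is sub-critical in the sense of \cite{BD2}.

\begin{prop}\label{prop:level}
There are a two-state BMC with kernel $\cp=Q\otimes Q$, where $Q$ is positive with second eigenvalue in $(0,1/2]$, a non-constant function $f$ and $h>0$ such that \eqref{eq:order} fails at $x=\Lambda_\infty'(h)$.
\end{prop}

\subsection{Role of the assumptions}

\begin{prop}\label{prop:nec}
Let $\alpha\in(0,1)$ and $\eta>0$. In each of the following cases there is a sequence of two-state chains with $N\to\infty$, satisfying Assumption~\ref{hyp:nd} with $\kappa$ fixed, such that $\liminf\int_{-R}^R\Kol(h)\,dh>0$ for some $R$.
\begin{itemize}
\item[(i)] Assumption~\ref{hyp:ell} holds with rate $\alpha$, and $\Delta\leq N^\eta$.
\item[(ii)] The trees are complete binary trees, and $Q_v(x,\cdot)\geq(1-\alpha)\lambda_v$ for all $v$ and $x$.
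\end{itemize}
\end{prop}

\subsection{Other graphs}
Let $S$ be finite, with at least two points. A spin system with bound $\beta$ on a finite graph $(V,E)$ is a law on $S^V$ proportional to
\[
\exp\Big(\sum_{uv\in E}J_{uv}(x_u,x_v)+\sum_{v\in V}J_v(x_v)\Big),\qquad|J_{uv}|\leq\beta,\quad|J_v|\leq\beta.
\]
Let $M$ be the number of vertices in a given state, and define $\Kol$ as before.

\begin{cor}\label{cor:minor}
For a minor-closed class $\mathcal G$ of finite graphs, the following are equivalent.
\begin{itemize}
\item[(a)] For all $S$, $\beta$, $\Delta$ and $R$, we have $\int_{-R}^R\Kol(h)\,dh\to0$ along every sequence of spin systems with bound $\beta$ on graphs of $\mathcal G$ with degrees at most $\Delta$ and $|V|\to\infty$.
\item[(b)] The class $\mathcal G$ has bounded tree-width.
\end{itemize}
\end{cor}

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

A prime denotes a derivative in $h$, and $\osc$ refers to the state variable. An integral written without a measure is taken over $h\in\R$.

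\subsection{The tilted chain}
We define, from the leaves to the root:
\begin{align*}
H_v(h,y)&=hf_v(y)+\sd m_u(h,y),&
\ell_v(h)&=\log\langle\lambda_v,e^{H_v(h,\cdot)}\rangle,\\
\lambda_{v,h}(dy)&=e^{H_v(h,y)-\ell_v(h)}\lambda_v(dy),&
m_v(h,x)&=\log\langle\lambda_{v,h},q_v(x,\cdot)\rangle .
\end{align*}
Let $M_v=\sum_{u\in T_v}f_u(X_u)$. The Markov property and an induction give:
\begin{equation}\label{eq:Psi}
\Psi_v(h,x):=\log\E[e^{hM_v}\mid X_{v^-}=x]=m_v(h,x)+\sum_{u\in T_v}\ell_u(h).
\end{equation}
As $m_\emptyset=0$, we have $\Lambda=\sum_v\ell_v$. Under $\P_h$, the process $X$ is a Markov chain with kernels
\begin{equation}\label{eq:Qh}
Q_{v,h}(x,dy)=q_v(x,y)\,e^{-m_v(h,x)}\,\lambda_{v,h}(dy).
\end{equation}
It therefore satisfies Assumption~\ref{hyp:ell} with the same $K$, and
\begin{equation}\label{eq:comp}
|m_v|\leq\log K,\qquad K^{-1}\lambda_{v,h}\leq Q_{v,h}(x,\cdot)\leq K\lambda_{v,h}.
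\end{equation}
For every bounded complex valued function $g$, we have:
\begin{equation}\label{eq:dob}
\osc(Q_{v,h}\,g)\leq\alpha\osc g.
\end{equation}
For $\alpha=1-1/K$ this follows from \eqref{eq:comp}. Suppose that $S=\{0,1\}$. If $\lambda_v$ is a Dirac mass, then $m_v=0$ and \eqref{eq:dob} is trivial. Otherwise, let $\zeta(h)=\log(\lambda_{v,h}(1)/\lambda_{v,h}(0))$. Write the values of $\log(q_v(x,1)/q_v(x,0))$ at $x=1$ and $x=0$ as $r+d$ and $r-d$, so that $|d|\leq\log K$. A direct computation gives:
\begin{equation}\label{eq:k}
Q_{v,h}(1,\{1\})-Q_{v,h}(0,\{1\})=\chi(\zeta(h)),\qquad \chi(z)=\frac{\sinh d}{\cosh d+\cosh(z+r)}.
\end{equation}
The function $\chi$ has constant sign, and $|\chi|$ is unimodal with maximum $\tanh(|d|/2)\leq(K-1)/(K+1)$. This proves \eqref{eq:dob}.

Both $\Psi_v(\cdot,x)$ and $\sum_{u\in T_v}\ell_u$ are log-Laplace transforms of laws on $[0,N]$. Hence each derivative of $\ell_v$ and $m_v$ of order at least one is bounded, uniformly in $(h,x)$. Moreover, the second derivatives are integrable and the first derivatives have limits at $\pm\infty$. By \eqref{eq:comp}, the functions $m_v$ and $\ell_v-\log\langle\lambda_v,e^{hf_v}\rangle$ are bounded. So $m_v'(\pm\infty,x)=0$ and $\ell_v'(\pm\infty)\in[0,1]$, which gives:
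\begin{equation}\label{eq:mass}
\int m_v''(h,x)\,dh=0\quad\text{for all }x,\qquad\int\ell_v''\leq1.
\end{equation}

\subsection{Decomposition of the variance}
We now omit $h$ when no confusion can arise. If $\Psi=\log\langle\lambda,e^H\rangle$ then, with moments taken under the law proportional to $e^H\lambda$,
\begin{equation}\label{eq:cum}
\begin{gathered}
\Psi'=\E[H'],\qquad \Psi''=\E[H'']+\Var(H'),\\
\Psi'''=\E[H''']+3\Cov(H',H'')+\E\big[(H'-\E[H'])^3\big].
\end{gathered}
\end{equation}
We apply this to $\ell_v$, with the law $\lambda_{v,h}$, and to $\ell_v+m_v(x)$, with the law $Q_{v,h}(x,\cdot)$. We set
\[
\gamma_v=-\inf_xm_v''(x),\qquad G_v(y)=\sd\big(m_u''(y)+\gamma_u\big)\geq0,
\]
and
\[
\boxed{w_v=\Var_{\lambda_{v,h}}(H_v')+\langle\lambda_{v,h},G_v\rangle.}
\]
Let $W_v(x)$ be the same expression with $Q_{v,h}(x,\cdot)$ in place of $\lambda_{v,h}$. By \eqref{eq:cum}, we have:
\begin{equation}\label{eq:wW}
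w_v=\ell_v''+\sd\gamma_u,\qquad W_v(x)=w_v+m_v''(x).
\end{equation}
Since $G_v\geq0$ and $\Var(Y)=\inf_z\E[(Y-z)^2]$, the comparison \eqref{eq:comp} gives:
\begin{equation}\label{eq:Wcomp}
0\leq K^{-1}w_v\leq W_v(x)\leq Kw_v.
\end{equation}
Summing \eqref{eq:wW} over $v$ and using $\gamma_\emptyset=0$, we get:
\begin{equation}\label{eq:var}
\Lambda''=\sum_v(w_v-\gamma_v)=\sum_v\inf_xW_v(x)\leq K\sum_vw_v.
\end{equation}

We start with bounds which hold for each $h$.

\begin{lem}\label{lem:sup}
We have $\osc H_v'\leq b_v$, $G_v\leq Ca_v^2$ and $w_v\leq Ca_v^2$.
\end{lem}

\begin{proof}
By \eqref{eq:cum} and \eqref{eq:dob}, $\osc m_v'\leq\alpha\osc H_v'$. Also $\osc H_v'\leq1+\sd\osc m_u'$. The first bound follows by induction. In the same way, $\osc m_v''\leq b_v^2+\alpha\sd\osc m_u''$, so that $\osc m_v''\leq a_v^2$. Thus $G_v\leq\sd a_u^2\leq a_v^2/\alpha$, and $w_v\leq b_v^2+a_v^2/\alpha$.
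\end{proof}

The next lemma is the main step. Integration in $h$ replaces $a_v^2$ by $b_v$.

\begin{lem}\label{lem:key}
For all $v\in T$, we have $\int_\R w_v(h)\,dh\leq b_v$.
\end{lem}

\begin{proof}
Set $B_v=1+\sd\int\gamma_u$, where these integrals are finite by induction. By \eqref{eq:wW} and \eqref{eq:mass}, $\int w_v\leq B_v$. It is enough to prove that
\begin{equation}\label{eq:contract}
\int\gamma_v\leq\alpha B_v,
\end{equation}
for then $B_v\leq1+\alpha\sd B_u$, and so $B_v\leq b_v$. By \eqref{eq:wW} and \eqref{eq:Wcomp}, we have $|\gamma_v|\leq Kw_v$ and
\[
\gamma_v=w_v-\inf_xW_v(x)\leq(1-K^{-1})\,w_v.
\]
This proves \eqref{eq:contract} for $\alpha=1-1/K$.

It remains to obtain the better constant when $S=\{0,1\}$. We may assume that $\lambda_v$ is not a Dirac mass. Set $\bar m_v=m_v(1)-m_v(0)$. Since $2\gamma_v=|\bar m_v''|-m_v''(0)-m_v''(1)$, we get from \eqref{eq:mass} that $2\int\gamma_v=\int|\bar m_v''|$, and likewise for the daughters of $v$. With the notation of \eqref{eq:k}, we have:
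\[
\bar m_v'=\chi(\zeta)\,\zeta',\qquad\zeta''=\sd\bar m_u'',\qquad|\zeta'(\pm\infty)|\leq1.
\]
Let $(h_-,h_+)$ be a component of the open set $\{\zeta'\neq0\}$. On it, set $g=|\zeta'|$ and $k=|\chi(\zeta)|$, and extend them to the endpoints by continuity. As $\zeta$ is monotone there, $k$ is non-decreasing up to some $h_0\in[h_-,h_+]$ and non-increasing afterwards. Let $k_0=k(h_0)\leq\alpha$. An integration by parts on each side of $h_0$, with $k-k_0$ as a primitive of $k'$, gives:
\[
\int_{h_-}^{h_+}|k'|\,g\leq k_0\big(g(h_-)+g(h_+)\big)+\int_{h_-}^{h_+}(k_0-k)\,|g'|.
\]
Since $|\bar m_v''|\leq|k'|g+k|g'|$, we deduce that
\[
\int_{h_-}^{h_+}|\bar m_v''|\leq\alpha\Big(g(h_-)+g(h_+)+\int_{h_-}^{h_+}|\zeta''|\Big).
\]
The function $g$ vanishes at finite endpoints. On $\{\zeta'=0\}$ we have $\bar m_v'=0$, hence $\bar m_v''=0$ almost everywhere. Summing over the components, we get $2\int\gamma_v\leq\alpha(2+\int|\zeta''|)\leq2\alpha B_v$.
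\end{proof}

To pass from Lebesgue measure to $s$-measures, we control the variation of $w_v$.

\begin{lem}\label{lem:bv}
The function $w_v$ is Lipschitz and $\int|w_v'|\leq Ca_v^2$. For every $k>0$ and every partition of $\R$ into intervals $J$ of length $1/k$, we have:
\begin{equation}\label{eq:grid}
\sum_J\sup_Jw_v\leq k\,b_v+Ca_v^2.
\end{equation}
For every $s$-measure $\varrho$, we have $\int w_v\,d\varrho\leq Ca_v^{2-s}$.
\end{lem}

\begin{proof}
Consider the last two terms of $\Psi'''$ in \eqref{eq:cum}, with $H=H_v$. In the covariance we may replace $H_v''$ by $G_v$, as they differ by a constant. Since $\osc H_v'\leq b_v$ and $G_v\geq0$, the sum of these two terms has modulus at most $3b_vw_v$ under $\lambda_{v,h}$, and at most $3b_vW_v(x)$ under $Q_{v,h}(x,\cdot)$. By \eqref{eq:dob} and \eqref{eq:Wcomp},
\[
\osc m_v'''\leq6Kb_vw_v+\alpha\sd\osc m_u'''.
\]
Lemma~\ref{lem:key} and \eqref{eq:ab} then give $\int\osc m_v'''\leq6Ka_v^2$ by induction.

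For $h_1<h_2$ and every $x$, the increment $m_u''(h_2,x)-m_u''(h_1,x)$ lies between $\int_{h_1}^{h_2}\inf_ym_u'''(y)$ and $\int_{h_1}^{h_2}\sup_ym_u'''(y)$. So does the increment of $-\gamma_u$. Hence $\gamma_u$ is Lipschitz and, for almost every $h$, $\sup_y|m_u'''(y)+\gamma_u'|\leq\osc m_u'''$. Differentiating \eqref{eq:wW}, we obtain almost everywhere:
\[
|w_v'|\leq3b_vw_v+\sd\osc m_u'''.
\]
Thus $\int|w_v'|\leq3b_v^2+6Ka_v^2/\alpha$. Inequality \eqref{eq:grid} follows from $\sup_Jw_v\leq k\int_Jw_v+\int_J|w_v'|$. For the last assertion, take $k=a_v$ and use $\varrho(J)\leq a_v^{-s}$.
\end{proof}

\subsection{The characteristic function}
We fix $h\in[-R,R]$ and set:
\[
\varphi(t)=\E_h\big[e^{it(M-\Lambda'(h))}\big],\qquad e_v(t)=t^2w_v\,(1\wedge|t|a_v),\qquad e(t)=\sum_ve_v(t).
\]

\begin{lem}\label{lem:exp}
There is $\tau>0$, depending only on $K$, such that if $e(t)\leq\tau$, then $\varphi(t)=\exp(-\sigma^2t^2/2+r)$ with $|r|\leq Ce(t)$.
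\end{lem}

\begin{proof}
All constants in this proof depend only on $K$. We construct, from the leaves to the root, bounded complex valued functions $r_v$ such that
\[
\E_h[e^{itM_v}\mid X_{v^-}=x]=\exp\Big(it\Psi_v'(x)-\frac{t^2}2\Psi_v''(x)+r_v(x)\Big).
\]
Suppose that $r_u$ is constructed for $u\in D(v)$. Set $\rho=\sd r_u$ and $\omega_v=\sd\osc r_u$. Fix $x$ and write $\mathsf E$ for integration in $y$ against $Q_{v,h}(x,dy)$. Set
\[
\xi=H_v'-\mathsf E[H_v'],\qquad z=it\xi-\tfrac12t^2G_v,\qquad\bar\rho=\rho-\mathsf E[\rho].
\]
By \eqref{eq:Psi}, \eqref{eq:cum} and \eqref{eq:wW}, we have:
\[
f_v(y)+\sd\Psi_u'(y)-\Psi_v'(x)=\xi(y),\qquad\sd\Psi_u''(y)-\Psi_v''(x)=G_v(y)-W_v(x).
\]
By the Markov property, the identity to be satisfied is therefore:
\begin{equation}\label{eq:rec}
e^{r_v(x)}=e^{\mathsf E[\rho]+t^2W_v(x)/2}\;\mathsf E\big[e^{z+\bar\rho}\big].
\end{equation}

Set $\eta=t^2w_v$. As $w_v\leq Ca_v^2$, we have $\eta\,(1\wedge\sqrt\eta)\leq Ce_v$. For $\tau$ small, this gives $\eta\leq1$ and $\eta^2\leq\eta^{3/2}\leq Ce_v\leq C\tau$. Next, we have:
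\begin{equation}\label{eq:taylor}
\big|e^z-1-z+\tfrac12t^2\xi^2\big|\leq Ct^2(\xi^2+G_v)\,(1\wedge|t|a_v).
\end{equation}
If $|t|a_v\leq1$, this is Taylor's formula, since $|\xi|\leq a_v$ and $G_v\leq Ca_v^2$. Otherwise it follows from $|e^z-e^{it\xi}|\leq t^2G_v/2$ and $|e^{it\xi}-1-it\xi|\leq t^2\xi^2/2$.

Recall that $\mathsf E[\xi^2+G_v]=W_v(x)\leq Kw_v$. From \eqref{eq:taylor} and $\operatorname{Re}z\leq0$, we get:
\[
\mathsf E[e^z]=1-\tfrac12t^2W_v(x)+O(e_v),\qquad\mathsf E\big[|e^z-1|\big]\leq\mathsf E\big[|z|\big]\leq C\sqrt\eta\leq C\tau^{1/3}.
\]
Since $|\bar\rho|\leq\omega_v$ and $\mathsf E[\bar\rho]=0$, we deduce for $\omega_v\leq1$ that
\begin{align*}
\mathsf E[e^{z+\bar\rho}]&=\mathsf E[e^z]+\mathsf E\big[(e^z-1)(e^{\bar\rho}-1)\big]+\mathsf E[e^{\bar\rho}-1]\\
&=1-\tfrac12t^2W_v(x)+O\big(e_v+\omega_v(\tau^{1/3}+\omega_v)\big).
\end{align*}
We take the principal logarithm and use $\eta^2\leq Ce_v$. This yields constants $c_1,C_1>0$ such that, if $\tau\leq c_1$ and $\omega_v\leq c_1$, then \eqref{eq:rec} has a solution with
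\begin{equation}\label{eq:step}
\sup_x\big|r_v(x)-Q_{v,h}\rho(x)\big|\leq C_1\big(e_v+\omega_v(\tau^{1/3}+\omega_v)\big).
\end{equation}

Let $\alpha_1=(1+\alpha)/2$. Choose $\tau\leq c_1$ such that $2C_1\tau\leq c_1$ and $2C_1(\tau^{1/3}+2C_1\tau)\leq\alpha_1-\alpha$. Suppose that $\osc r_u\leq2C_1\sum_{u'\in T_u}e_{u'}$ for all $u\in D(v)$. Then $\omega_v\leq2C_1\tau$, so $r_v$ is defined. By \eqref{eq:step} and \eqref{eq:dob},
\[
\osc r_v\leq\alpha_1\omega_v+2C_1e_v.
\]
This closes the induction. Summing the last inequality over $v$ gives $\sum_v\omega_v\leq2C_1e(t)/(1-\alpha_1)$. Finally, \eqref{eq:step} gives $\sup|r_v|\leq\sd\sup|r_u|+C_1e_v+\omega_v$. Hence $|r_\emptyset|\leq Ce(t)$.
\end{proof}

The next bound comes from a standard conditioning argument.

\begin{lem}\label{lem:decay}
For all $t\in\R$, we have:
\begin{equation}\label{eq:decay}
|\varphi(t)|\leq\exp\Big(-c\sum_{v:\,|D(v)|\leq2}\big(1-|\langle\lambda_v,e^{itf_v}\rangle|^2\big)\Big).
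\end{equation}
In particular $|\varphi(t)|\leq e^{-cNt^2}$ for $|t|\leq\pi$, and $\sigma^2\geq cN$.
\end{lem}

\begin{proof}
Split the vertices with at most two daughters according to the parity of their generation. Let $A$ be the class which carries the larger part of the sum in \eqref{eq:decay}. No two vertices of $A$ are adjacent. So, under $\P_h$ and given $(X_u,u\notin A)$, the variables $X_v$, $v\in A$, are independent. The conditional density of $X_v$ with respect to $\lambda_v$ is proportional to
\[
q_v(X_{v^-},y)\,e^{hf_v(y)}\prod_{u\in D(v)}q_u(y,X_u),
\]
and is thus at least $c_0=K^{-5}e^{-R}$. For any probability measure $\lambda$,
\[
1-|\langle\lambda,e^{itf_v}\rangle|^2=\iint\big(1-\cos(tf_v(y)-tf_v(y'))\big)\lambda(dy)\lambda(dy').
\]
The value of this quantity for the conditional law is therefore at least $c_0^2$ times its value for $\lambda_v$. Using $|z|\leq e^{-(1-|z|^2)/2}$, we get \eqref{eq:decay}. For $|t|\leq\pi$, the double integral is at least $4\pi^{-2}t^2\Var_\lambda(f_v)$, and we apply Assumption~\ref{hyp:nd}. Letting $t\to0$ gives the bound on $\sigma^2$.
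\end{proof}

\subsection{End of the proof}
For $|t|\leq\pi$, we have $|\varphi(t)-e^{-\sigma^2t^2/2}|\leq Ce(t)\,e^{-cNt^2}$. Indeed, if $e(t)\leq\tau$ this follows from Lemma~\ref{lem:exp} and $\sigma^2\geq cN$. If $e(t)>\tau$, we bound the two terms separately by Lemma~\ref{lem:decay}. We set:
\[
\delta(h)=\frac1N\sum_vw_v(h)\Big(1\wedge\frac{a_v}{\sqrt N}\Big).
\]
Then $e(t)\leq\delta(h)Nt^2(1+\sqrt N|t|)$. After decreasing $c$, we obtain:
\begin{equation}\label{eq:fourier}
\big|\varphi(t)-e^{-\sigma^2t^2/2}\big|\leq C\,\delta(h)\,Nt^2e^{-cNt^2}\qquad\text{for }|t|\leq\pi.
\end{equation}
Esseen's smoothing inequality \cite[Section XVI.3]{Fel} now gives:
\begin{equation}\label{eq:BE}
\Kol(h)\leq\int_{-\pi}^\pi\big|\varphi(t)-e^{-\sigma^2t^2/2}\big|\frac{dt}{|t|}+\frac C\sigma\leq C\big(\delta(h)+N^{-1/2}\big).
\end{equation}
We integrate against $\varrho$ and use Lemma~\ref{lem:bv}. As $a_v\geq1$, the term $N^{-1/2}$ is absorbed by the resulting bound. This proves Theorem~\ref{theo:main}. \qed

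\section{Proof of the other results of Section \ref{sec:results}}\label{sec:conseq}

\subsection{Proof of Corollary \ref{cor:all}}
Let $p=1+\ep\in(1,2]$, so that $\alpha\Delta^{1-1/p}\leq\alpha\Delta^\ep\leq\sqrt\alpha$. We write $\|\cdot\|_p$ for the norm of $\ell^p(T)$. By \eqref{eq:ab} and the inequalities of Minkowski and H\"older, $\|b\|_p\leq N^{1/p}+\sqrt\alpha\,\|b\|_p$. Since $p/2\leq1$, \eqref{eq:ab} also gives $\|a\|_p^p\leq\|b\|_p^p+\sqrt\alpha\,\|a\|_p^p$. Hence:
\begin{equation}\label{eq:lp}
\sum_va_v^{1+\ep}\leq(1-\sqrt\alpha)^{-3}N.
\end{equation}
We conclude by Theorem~\ref{theo:main} with $s=1$, using $1\wedge y\leq y^\ep$. \qed

\subsection{Proof of Corollary \ref{cor:binary}}
The weights increase with $\alpha$. In bounding them we may therefore replace $\alpha$ by $\alpha\vee\frac35$, which does not change the regime. Then $2\alpha>1$, and \eqref{eq:ab} gives:
\begin{equation}\label{eq:aj}
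b_v\leq a_v\leq C(2\alpha)^j\quad\text{for $v$ of height $j$.}
\end{equation}
There are at most $2^{-j}N$ such vertices. By Theorem~\ref{theo:main}, for every $s$-measure $\varrho$:
\begin{equation}\label{eq:binary}
\int\Kol_n\,d\varrho\leq C\sum_{j\geq0}r_s^j\,\big(1\wedge(2\alpha)^j2^{-n/2}\big),\qquad r_s=\tfrac12(2\alpha)^{2-s}.
\end{equation}
Take $s=1$, and define the real number $j_n$ by $(2\alpha)^{j_n}=2^{n/2}$. The sum is at most $2^{-n/2}\sum_{j\leq j_n}(2\alpha^2)^j+C\alpha^{j_n}$. We have $\alpha^{j_n}=2^{-n/2}(2\alpha^2)^{j_n}$, which equals $2^{-(1-s_*)n/2}$ when $2\alpha^2\geq1$. The three rates follow.

If $2\alpha^2<1$, then $r_0<1$, and \eqref{eq:binary} with a Dirac mass shows that $\ce$ is empty. In general, let $s\in(s_*,1]$, so that $r_s<1$. Summing \eqref{eq:binary} over $n$ gives
\[
\sum_n\int\Kol_n\,d\varrho\leq C\sum_j(j+1)\,r_s^j<\infty.
\]
So $\varrho(\ce)=0$ for every $s$-measure and every $R$. By Frostman's lemma \cite[Theorem 8.8]{Mat}, a Borel set of dimension larger than $s$ carries a non-zero $s$-measure for some $R$. The set $\ce$ is Borel, because $\Kol_n$ is continuous. Hence $\dim_H\ce\leq s$. \qed

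\subsection{Proof of Theorem \ref{theo:saddle}}
For $h=h_k$ we have $\P(M=k)=e^{\Lambda(h)-kh}\,\P_h(M=k)$ and $2\pi\,\P_h(M=k)=\int_{-\pi}^\pi\varphi(t)\,dt$. By \eqref{eq:fourier},
\begin{equation}\label{eq:theta}
|\theta_k|\leq C\big(\delta(h_k)\,\sigma(h_k)N^{-1/2}+N^{-1/2}\big).
\end{equation}
We set $\eta=N^{-\ep/4}$ and $g=\eta^{-1}\delta+\eta N^{-1}\sum_vw_v$. If $g(h_k)\leq2$, then $\delta(h_k)\leq2\eta$ and, by \eqref{eq:var}, $\sigma^2(h_k)\leq2KN/\eta$. In that case \eqref{eq:theta} gives $|\theta_k|\leq C\sqrt\eta\leq CN^{-\ep^2/8}$.

It remains to count the $k$ with $g(h_k)>2$. By Lemmas~\ref{lem:key} and~\ref{lem:bv}, \eqref{eq:lp}, and the inequality $2/(1+\ep)\leq2-\ep$, we have:
\[
\int g\leq C\eta,\qquad\int|g'|\leq\frac C{\eta N}\sum_va_v^2\leq\frac{C}{\eta N}\,N^{2/(1+\ep)}\leq CN^{1-3\ep/4}.
\]
So the set $B=\{g>1\}$ has measure $|B|\leq C\eta$. By \eqref{eq:var} and Lemmas~\ref{lem:sup} and~\ref{lem:key},
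\[
\int_B\Lambda''\leq C\sum_va_v\,(1\wedge a_v|B|)\leq C|B|^\ep\sum_va_v^{1+\ep}\leq CN^{1-\ep^2/4}.
\]
Suppose that $g(h_k)>2$ and that $k+1\in\Lambda'([-R,R])$. Either $[h_k,h_{k+1}]\subset B$, and this interval contributes $1$ to $\int_B\Lambda''$, or the interval contributes at least $1$ to $\int|g'|$. The number of exceptional $k$ is thus at most $1+\int_B\Lambda''+\int|g'|$. \qed

\subsection{Proof of Theorem \ref{theo:bmc}}
We use the chain of Example~\ref{ex:bmc}, with $f_v=F$ on the leaves and $f_v=0$ elsewhere. Then $M=M_n$, and Assumption~\ref{hyp:nd} holds with $\kappa=\Var_\lambda(F)/2$. For $v\neq o$, the functions $\ell_v$, $w_v$, $\gamma_v$ and the weights depend only on the height $j$ of $v$, and not on $n$. We index them by $j$. There are $2^{n-1-j}$ vertices of height $j<n$, and \eqref{eq:aj} holds with $\alpha\vee\frac35$ in place of $\alpha$.

By \eqref{eq:cum}, \eqref{eq:comp} and the Cauchy--Schwarz inequality, $|m_v'|^2\leq Kw_v$. By \eqref{eq:wW} and \eqref{eq:Wcomp}, $\osc m_v''\leq Kw_v$. Hence, for $j\geq1$:
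\begin{equation}\label{eq:top}
\begin{gathered}
|\ell_j|\leq2\log K,\qquad|\ell_j'|\leq2\sqrt{Kw_{j-1}},\\
|\ell_o|\leq\log K,\qquad|\ell_o'|\leq\sqrt{Kw_{n-1}},\qquad w_o\leq2Kw_{n-1}.
\end{gathered}
\end{equation}

\emph{Proof of {\rm(i)}.} Set $\Lambda_\infty=\sum_{j\geq0}2^{-j-1}\ell_j$. By \eqref{eq:top}, \eqref{eq:aj} and Lemma~\ref{lem:sup}, this series and its derivative converge uniformly. Moreover,
\begin{equation}\label{eq:rest}
\Lambda_n-2^n\Lambda_\infty=\ell_o-\sum_{j\geq n}2^{n-1-j}\ell_j .
\end{equation}
So $|\Lambda_n-2^n\Lambda_\infty|\leq3\log K$ and $2^{-n}\Lambda_n'\to\Lambda_\infty'$. By \eqref{eq:var},
\[
2^{-n}\Lambda_n''=2^{-n}w_o+\sum_{j<n}2^{-j-1}(w_j-\gamma_j),\qquad K^{-1}w_j\leq w_j-\gamma_j\leq Kw_j.
\]
Set $\Sigma=\sum_j2^{-j-1}(w_j-\gamma_j)$. It is finite exactly when $\sum_j2^{-j}w_j$ is, and in that case $2^{-n}w_o\to0$. Thus $2^{-n}\Lambda_n''\to\Sigma$ everywhere, and $\Sigma>0$ by Lemma~\ref{lem:decay}. By Lemma~\ref{lem:key} and \eqref{eq:aj}, the convergence also holds in $L^1(\R)$. Hence $\Lambda_\infty'$ is a primitive of $\Sigma$.

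By Lemma~\ref{lem:bv}, $\int\Sigma\,d\varrho\leq C\sum_jr_s^j$ for every $s$-measure. The assertions on $\{\Sigma=\infty\}$ follow as in the proof of Corollary~\ref{cor:binary}. Since $\Lambda_\infty-\ell_0/2$ is bounded, $\Lambda_\infty'(+\infty)=\frac12\operatorname{ess\,sup}_\lambda F$. As $\Lambda_\infty'$ is increasing and maps null sets to null sets, we also get the last sentence of the theorem.
\medskip

\emph{Proof of {\rm(ii)}.} Let $\Sigma(h)<\infty$ and take $R>|h|$. By dominated convergence,
\[
\delta(h)\leq2^{-n}w_o+\sum_j2^{-j}w_j\,(1\wedge a_j2^{-n/2})\longrightarrow0.
\]
Since $w_j=o(2^j)$, \eqref{eq:top} and \eqref{eq:rest} give $\Lambda_n'(h)-2^n\Lambda_\infty'(h)=o(2^{n/2})$. We conclude by \eqref{eq:BE}.
\medskip

\emph{Proof of {\rm(iii)}.} Set $Y_n=M_n-2^nx$ and $\sigma_n^2=\Lambda_n''(h)\sim2^n\Sigma(h)$. We have:
\begin{equation}\label{eq:cramer}
\P(Y_n\geq0)=e^{\Lambda_n(h)-2^nhx}\;\E_h\big[e^{-hY_n}\ind_{\{Y_n\geq0\}}\big].
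\end{equation}
The first factor lies between $K^{-3}e^{-2^nI(x)}$ and $K^3e^{-2^nI(x)}$. Let $A$ be such that $|\langle\lambda,e^{itF}\rangle|<1$ for $0<|t|\leq A$. We use \eqref{eq:fourier} for $|t|\leq\pi$, \eqref{eq:decay} for $\pi\leq|t|\leq A$, and $\E_h[Y_n]=o(\sigma_n)$. This gives:
\begin{equation}\label{eq:L1}
\int_{-A}^A\big|\E_h[e^{itY_n}]-e^{-\sigma_n^2t^2/2}\big|\,dt=o(1/\sigma_n).
\end{equation}

In the non-lattice case $A$ is arbitrary, and we follow the classical argument of \cite[Chapter 10]{Bre}. Let $g(y)=y^{-2}\sin^2y+(y+1)^{-2}\sin^2(y+1)$. This function is integrable, its Fourier transform has compact support, and $g(y)\geq c/(1+y^2)$. By \eqref{eq:L1} and Fourier inversion, the Fourier transforms of the finite measures $\sqrt{2\pi}\,\sigma_n\,g(y)\,\P_h(Y_n\in dy)$ converge pointwise to that of $g(y)\,dy$. So these measures converge weakly. The function $e^{-hy}\ind_{\{y\geq0\}}/g(y)$ is bounded and has a single discontinuity. Hence the expectation in \eqref{eq:cramer} is equivalent to $(h\sqrt{2\pi}\,\sigma_n)^{-1}$.

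If $F$ is lattice with maximal span $d$, we take $A=\pi/d$. The variable $Y_n$ lives on a translate of $d\Z$. Uniformly in $y$ on this translate, \eqref{eq:L1} gives
\[
\sqrt{2\pi}\,\sigma_n\,\P_h(Y_n=y)=d\,e^{-y^2/2\sigma_n^2}+o(1).
\]
The expectation in \eqref{eq:cramer} is again of order $1/\sigma_n$. \qed

\section{Proof of the results of Section \ref{sec:ising}}\label{sec:lower}

Most of the examples consist of independent blocks, each of which is non-Gaussian near its own value of $h$. The next lemma shows that one such block prevents the CLT.

\begin{lem}\label{lem:block}
For each $n$, let $M_n=A_n+B_n$, with $A_n$ and $B_n$ bounded and independent. Let $L_n>0$ and $|h_n-\bar h_n|\leq1/L_n$, and set $Y_n=(A_n-\E_{\bar h_n}[A_n])/L_n$. Suppose that:
\begin{itemize}
\item[(i)] $\liminf_n\Var_{\bar h_n}(Y_n)>0$;
\item[(ii)] $\sup_n\log\E_{\bar h_n}[e^{tY_n}]$ is finite for all $t$, and is $o(t^2)$ as $|t|\to\infty$;
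\item[(iii)] $\Var_{h_n}(M_n)=O(L_n^2)$.
\end{itemize}
Then $\liminf_n\Kol_n(h_n)>0$.
\end{lem}

\begin{proof}
The variables $A_n$ and $B_n$ stay independent under every tilt. Suppose that $\Kol_n(h_n)\to0$ along a subsequence. We may assume that $L_n(h_n-\bar h_n)\to t_0$, and that the law of $Y_n$ under $\P_{\bar h_n}$ converges. By (ii), its moments and Laplace transform converge too. The law of $Y_n$ under $\P_{h_n}$ then converges, with its moments, to the limit law tilted by $e^{t_0y}$. This law is not a Dirac mass and its log-Laplace transform is $o(t^2)$, so it is not Gaussian.

By (iii), we may also assume that $\Var_{h_n}(M_n)/L_n^2$ converges, and that $(B_n-\E_{h_n}[B_n])/L_n$ converges in law under $\P_{h_n}$. The sum of the two independent limits is Gaussian. This contradicts Cram\'er's theorem that the convolution factors of a Gaussian law are Gaussian \cite[Section XV.8]{Fel}.
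\end{proof}

A \emph{block} is a model with law $\P^0$ together with a functional $A$. The \emph{staggered union of $k$ copies} consists of independent copies with laws $\P^0_{-i/k}$, $0\leq i<k$, and $M$ is the sum of their functionals. Under $\P_h$, copy $i$ has law $\P^0_{h-i/k}$.

When the block is a symmetric chain and $A$ counts the leaves in state $1$, the union satisfies Assumption~\ref{hyp:ell} with the same $K$, by \eqref{eq:Qh}. Each leaf has $\Var_{\lambda_v}(f_v)\geq e/(1+e)^2>1/6$. So Assumption~\ref{hyp:nd} holds with $\kappa=1/12$ whenever these leaves make up at least half of the vertices.

\subsection{Proof of Theorem \ref{theo:sharp}}
For the symmetric chain on the binary tree, set $Z_l=(2\alpha)^{-l}\sum_{v\in\G_l}X_v$. This is a centered martingale with $\Var(Z_l)\geq\Var(Z_0)=1$ and $|Z_l|\leq\alpha^{-l}$. Given the past, $Z_l-Z_{l-1}$ is a sum of $2^l$ independent centered variables, each with a range of length $2(2\alpha)^{-l}$. Hoeffding's lemma gives, for all $j$ and $l$:
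\[
\log\E[e^{tZ_j}]\leq|t|\,\alpha^{-l}+\frac{t^2}2\sum_{i>l}(2\alpha^2)^{-i}.
\]
As $2\alpha^2>1$ and $l$ is arbitrary, $\sup_j\log\E[e^{tZ_j}]=o(t^2)$.

Given $n$, let $j<n$ be the largest integer with $(2\alpha)^j\leq2^{n/2}$. Set $L_n=(2\alpha)^j$ and $k_n=2^{n-j}$. Then $L_n\asymp2^{n/2}$ and $k_n\asymp L_n^{s_*}$. The block is the symmetric chain on $\T_j$, and $A=(2^j+L_nZ_j)/2$ is its number of leaves in state $1$. We place the staggered union of $k_n$ copies on the subtrees of $\T_n$ rooted in $\G_{n-j}$. The remaining vertices carry independent uniform spins and $f_v=0$.

By \eqref{eq:var}, \eqref{eq:grid} and \eqref{eq:aj}, applied to the block, we have for every $h$:
\[
\Var_h(M)\leq K\sum_{v\in\T_j}\sum_{i<k_n}w_v(h-i/k_n)\leq C\sum_{v\in\T_j}(k_nb_v+a_v^2)\leq C(k_n2^j+L_n^2)\leq CL_n^2.
\]
Let $U_n$ be the set of points within distance $1/L_n$ of $\{i/k_n:0\leq i<k_n\}$. Lemma~\ref{lem:block} applies to every sequence $h_n\in U_n$, so that
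\[
\liminf_{n\to\infty}\,\inf_{h\in U_n}\Kol_n(h)>0.
\]
The measure of $U_n\cap[0,1]$ is of order $k_n/L_n\asymp2^{-(1-s_*)n/2}$. This gives the bound on the integral.

Let $s\in(0,s_*)$. Let $V_n$ be the union of the closed intervals of length $k_n^{-1/s}$ centered at the points of $k_n^{-1}\Z$. Along a sufficiently sparse sequence of integers $n$, the intersection of the $V_n$ has dimension $s$, see \cite[Example 4.7]{Fal}. By periodicity, so does its trace on $(0,1)$. As $k_n^{-1/s}=o(1/L_n)$, each point of this trace lies in infinitely many $U_n$, and hence in $\ce$. So $\dim_H\ce\geq s_*$. The reverse inequality is in Corollary~\ref{cor:binary}. \qed

\subsection{Proof of Proposition \ref{prop:level}}
In this proof, $\alpha\in(1/\sqrt2,1)$ is the parameter of a symmetric chain. The function $\phi(g)=\operatorname{artanh}(\alpha\tanh g)$ is bounded and concave on $\R_+$, with slope $\alpha>1/2$ at $0$. So there is $g>0$ with $\phi(g)=g/2$. On $\{-1,1\}$, let $Q(x,y)$ be proportional to $(1+\alpha xy)e^{-gy}$, and let the initial law be proportional to $e^{-gx}$. The second eigenvalue of $Q$ is $\alpha(1-\tanh^2g)/(1-\alpha^2\tanh^2g)$. This is the slope of $\phi$ at $g$, so it lies in $(0,1/2]$.

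The normalizing constant of $Q(x,\cdot)$ is proportional to $1-\alpha x\tanh g$, hence to $e^{-gx/2}$. So the law of the BMC on $\T_n$ is that of the symmetric chain, tilted by $\exp(-g\sum_{v\in\G_n}X_v)$. With $f(y)=(1+y)/4$ and $h=4g$, the law $\P_h$ is that of the symmetric chain. Here $2M_n=A_n$, the number of leaves in state $1$. By \eqref{eq:cramer}, it is enough to prove that $2^{n/2}\sup_k\P_h(A_n=k)\to0$.

This quantity is at most the integral of $|\E_h[\exp(it2^{-n/2}A_n)]|$ over $|t|\leq\pi2^{n/2}$. The integrand is at most $e^{-ct^2}$, by Lemma~\ref{lem:decay}. Conditioning on generation $n-j$, with $j$ fixed, shows that its upper limit is at most $\exp(-t^22^{-j}V_j/2)$. Here $V_j$ is the variance of $A_j$ given the root, for the symmetric chain. By the martingale property,
\[
V_j\geq\tfrac14(2\alpha)^{2j}\Var(Z_1\mid X_\emptyset),
\]
so $2^{-j}V_j\to\infty$. We conclude by dominated convergence. \qed

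\subsection{Proof of Proposition \ref{prop:nec}}
We use the following consequence of Lemma~\ref{lem:block}.

\begin{lem}\label{lem:macro}
Let $m\to\infty$, and let $h_0\in\R$ and $c_0>0$ be fixed. Suppose that $M\in[0,2m^2]$ is a sum of independent terms. Suppose that these include $A^{(0)},\dots,A^{(m-1)}$, with values in $[0,m]$ and $\Var_{h_0+i/m}(A^{(i)})\geq c_0m^2$. Then $\liminf\int_{h_0}^{h_0+1}\Kol(h)\,dh>0$.
\end{lem}

\begin{proof}
Since $\int\Lambda''\leq2m^2$, we have $\Lambda''\leq4m^2$ on a subset of $[h_0,h_0+1]$ of measure at least $1/2$. Each of its points is within $1/m$ of some $h_0+i/m$. We apply Lemma~\ref{lem:block} with scale $m$. Its condition (ii) holds because $|Y_n|\leq1$.
\end{proof}

For (i), fix an integer $r>1/(2\eta)$. The block is the symmetric chain on the $d$-ary tree of height $r$, and $A$ counts those of its $m=d^r$ leaves which are in state $1$. As $\E[A\mid X_\emptyset]=m(1+\alpha^rX_\emptyset)/2$, we have $\Var(A)\geq\alpha^{2r}m^2/4$. The staggered union of $m$ copies has $m^2\leq N\leq2m^2$, and $\Delta\leq d+1\leq N^\eta$ for $d$ large. Lemma~\ref{lem:macro} applies with $h_0=0$.

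For (ii), let $S=\{0,1\}$, $m=2^j$ and $h_0=1+2\log(1/\alpha)$. On $\T_j$, consider the kernel with $Q(0,\{0\})=1$ and $Q(1,\{1\})=\alpha$. It satisfies $Q(x,\{0\})\geq1-\alpha$. Let $A$ count the leaves in state $1$. If $X_\emptyset=0$, then $A=0$. For $h\geq h_0$, we have
\[
\E[e^{hA}\mid X_\emptyset=1]\geq\alpha^{2m}e^{hm}\geq e^m,
\]
and so $\E_h[A\mid X_\emptyset=1]\geq m/h$ by convexity. For block $i$, we choose the initial law so that $\P_h(X_\emptyset=1)=1/2$ at $h=h_0+i/m$. At this value of $h$, the variance of $A$ is at least $m^2/(2h_0+2)^2$.

We place these $m$ blocks on half of the $2m$ subtrees of height $j$ of $\T_{2j+1}$. All other vertices carry independent uniform spins, and $M$ counts all the leaves in state $1$. We take for $\lambda_v$ the Dirac mass at $0$ strictly below the roots of the blocks, and the law of $X_v$ elsewhere. Assumption~\ref{hyp:nd} holds with $\kappa=1/16$, and Lemma~\ref{lem:macro} applies. \qed

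\subsection{Proof of Corollary \ref{cor:minor}}
Suppose that (b) holds. By a result in Ding and Oporowski \cite{DO}, see also \cite{Wood}, the vertices of a graph can be partitioned into non-empty bags of size at most $r$ so that the quotient graph is a forest. Here $r$ depends only on the tree-width and on $\Delta$. The degrees of this forest are at most $r\Delta$. We complete each bag to size $r$ with independent uniform spins, and join the forest into a tree.

The law of the bags is proportional to $\prod_v\psi_v(x_{v^-},x_v)$, with $x_v\in S^r$ and $|\log\psi_v|\leq\beta'=\beta r(\Delta+1)$. Let $z_v(x)$ be the sum of $\prod_{u\in T_v}\psi_u$ over the configurations of $T_v$, given $x_{v^-}=x$. Then $z_v(x)\leq e^{2\beta'}z_v(x')$. The bags form a Markov chain, with $Q_v(x,y)$ proportional to $\psi_v(x,y)\prod_{u\in D(v)}z_u(y)$. So Assumption~\ref{hyp:ell} holds with $K=e^{2\beta'(r\Delta+2)}$ and $\lambda_v$ uniform for $v\neq\emptyset$. The functional $M/r$ satisfies Assumption~\ref{hyp:nd} with a fixed $\kappa$. Corollary~\ref{cor:all} gives (a).

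Suppose that (b) fails. By the theorem of Robertson and Seymour \cite{RS}, $\mathcal G$ then contains every planar graph. Take as a block the Ising model on a square grid with $m$ vertices, with free boundary condition, no field, and a fixed low temperature. Let $A$ count the vertices in state $1$. The Peierls argument \cite{Gri} gives $\Var(A)\geq c_0m^2$. The staggered union of $m$ copies is a spin system with a fixed bound, on a planar graph with degrees at most $4$. By Lemma~\ref{lem:macro}, (a) fails. \qed

\end{document}
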